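\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Rel}[2]{(S/C)_{#1}^{[#2]}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gl}{gl}

\title[Relative Hilbert schemes of curves and points]{Intersection numbers on the relative Hilbert schemes of curves and points on surfaces}
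\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Sheshmani expressed certain Euler class integrals over the Hilbert schemes of points of a surface $S$ relative to a nonsingular curve as a quotient of two non-relative series. We extend their formula to the relative Hilbert schemes of curves and points, in every curve class, and to arbitrary polynomials in tautological, boundary and cotangent classes. The denominator becomes an explicit unipotent operator. As an application we prove a relative Carlsson--Okounkov formula in every curve class. Its leading coefficient is a relative Seiberg--Witten invariant, which we compute from the non-relative invariants for every $S$, in closed form when $p_g(S)>0$ or $h^1(\O_S)=0$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $S$ be a nonsingular connected projective surface over $\CC$. A nonzero ideal of $\O_S$ is uniquely of the form $I_W(-\Gamma)$, with $\Gamma$ an effective divisor and $W$ a finite subscheme. Accordingly, the Hilbert scheme of $S$ is made of the products
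$$S_\beta\times S^{[n]},\qquad \beta\in H^2(S,\mathbb Z),\quad n\ge0,$$
of a Hilbert scheme of curves and a Hilbert scheme of points \cite{F68}. Each factor has its own enumerative geometry.

For a line bundle $M$ on $S$, the twisted tangent bundle $\T(M)$ is the rank $2n$ bundle on $S^{[n]}$ whose $K$-class has fiber $\chi(M)-\chi(I,I\otimes M)$ at $I$. Put $\Xi(q)=\prod_{n>0}(1-q^n)$.

\begin{theorem*}[Carlsson--Okounkov \cite{CO12}]
\begin{equation}\label{co}
\sum_{n\ge0}q^n\int_{S^{[n]}}e(\T(M))=\Xi(q)^{-\int_Sc_2(T_S\otimes M)}.
\end{equation}
The same holds equivariantly for a quasi-projective surface with a $\CC^*$-action whose fixed locus is complete.
\end{theorem*}

The factor $S_\beta$ carries a virtual class of dimension $v(\beta)=\beta(\beta-K_S)/2$, constructed by D\"urr, Kabanov and Okonek. Let $\eta$ be the first Chern class of the restriction of the universal $\O(\Gamma)$ to $\{x\}\times S_\beta$, for a point $x\in S$, and put
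$$\SW(\beta)=\int_{[S_\beta]^\vir}\eta^{v(\beta)},$$
with $\SW(\beta)=0$ if $v(\beta)<0$. These numbers are Seiberg--Witten invariants of $S$ \cite{DKO07,CK13}. We will use the following vanishing.

\begin{theorem*}[D\"urr--Kabanov--Okonek \cite{DKO07}]
If $p_g(S)>0$ and $v(\beta)\ne0$, then for every $i\ge0$ the push forward of $\eta^i\cap[S_\beta]^\vir$ to $H_*(\Pic^\beta(S),\Q)$ is zero.
\end{theorem*}

Now let $C\subset S$ be a nonsingular curve, and let $\N$ be the total space of its normal bundle. Li and Wu \cite{LW15} constructed proper Hilbert schemes of $S$ relative to $C$, for all Hilbert polynomials. For those of points, Gholampour and Sheshmani considered the series $Z_A$ of Euler class integrals of a system $A$ of $K$-classes which depends on $M$ and is compatible with degenerations and with $\CC^*$-actions. Their main theorem \cite[Theorem 1]{GS15} is the formula
\begin{equation}\label{gs}
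Z_A(S/C,M)=\frac{Z_A(S,M)}{Z_A(\N,M^*)},
\end{equation}
where $M^*$ is an equivariant lift of the pullback of $M|_C$. They deduced a relative version of \eqref{co}.

The cohomology of the relative Hilbert schemes of points is studied in \cite{S10,O21}, and for normal crossings divisors in \cite{MR23}. See also \cite{AS26} for points on curves and \cite{G25} for points on threefolds. For subschemes of dimension one, the case of a toric surface relative to its toric boundary is studied in \cite{KH21}. We know of no analog of \eqref{gs} for $\beta\neq0$. Two things change in that case. The relative Hilbert scheme is no longer a product, and its invariants are homology classes on the symmetric powers of $C$ rather than numbers, so the degeneration formula cannot be solved by a division. The purpose of this paper is to prove such an analog for all $\beta$ and $n$.

\subsection{Main results}\label{sec:main}
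Throughout, $C$ is connected of genus $g$, and cohomology has rational coefficients. We put $N=\O_C(C)$ and
$$r(\beta)=\beta\cdot C+1-g=v(\beta)-v(\beta-C).$$
Let $\CC^*$ act on the fibers of $\N$ with weight $t$. Let $\pi:\P=\N\cup C_\infty\to C$ be the projective completion of $\N$, with zero section $C_0$. We write $F_m$ for the fixed locus of $\N^{[m]}$, and $\int_{\N^{[m]}}\omega$ for the residue $\int_{F_m}\omega/e(N_{F_m/\N^{[m]}})$.

The expansion $S[l]$ is obtained by attaching to $S$ a chain of $l$ copies of $\P$, the \emph{bubbles}. The curve $C_\infty$ of the first bubble is glued to $C$, and that of each later bubble to the curve $C_0$ of its predecessor. The free copy of $C$ at the end of the chain is the \emph{boundary}. Let $\HH_\beta^{[n]}$ be the Artin stack of triples $(S[l],\Gamma,W)$, up to rescaling of the bubbles, in which
\begin{itemize}
\item $\Gamma$ is an effective Cartier divisor containing no double curve, whose push forward to $S$ has class $\beta$;
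\item $W$ is a subscheme of length $n$ disjoint from the double curves.
\end{itemize}
Both Hilbert schemes that we want to compare are open in this stack. The locus $l=0$ is $S_\beta\times S^{[n]}$. The relative Hilbert scheme $\Rel\beta n$ is the locus where the boundary is not contained in $\Gamma$ and is disjoint from $W$, and where the automorphism group is finite. It is proper and has a virtual class of dimension $v(\beta)+2n$ (see Section \ref{sec:proof}). For $\beta=0$ this is the fundamental class of the stack $(S/C)^{[n]}$ of \cite{GS15}. For $n=0$ we write $(S/C)_\beta$.

There are three kinds of classes on $\HH_\beta^{[n]}$ that we integrate.
\begin{enumerate}[(i)]
\item \emph{Boundary classes.} Let $d=\beta\cdot C$, and fix a basis $\omega_1,\dots,\omega_{2g}$ of $H^1(C)$. On the boundary $C\times\HH_\beta^{[n]}$, the class $c_1(\O(\Gamma))$ has a K\"unneth decomposition
$$\xi_d=d[\mathrm{pt}]+\sum_a\omega_a\otimes\lambda_a+\eta.$$
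We define a quadratic expression $\theta$ in the $\lambda_a$ by $(\sum\omega_a\otimes\lambda_a)^2=-2[\mathrm{pt}]\,\theta$. Intersecting $\Gamma$ with the boundary gives a morphism $\ev:\Rel\beta n\to C^{(d)}$. The classes $\eta,\lambda_a$ are the pullbacks of the standard generators of $H^*(C^{(d)})$ \cite{M62}, which we denote by the same letters.

\item \emph{The cotangent class} $\psi$, defined by writing the first Chern class of the normal bundle of the boundary as $c_1(N)-\psi$.

\item \emph{Chern characters of assignments.} For $k,m\ge0$ put $\beta'=\beta-kC$, $n'=n-m$ and $d'=\beta'\cdot C$. To a point $y$ of $\Rel{\beta'}{n'}$ attach one more bubble, carrying the divisor $\pi^*\ev(y)+kC_0$ and a subscheme in $F_m$. The result is invariant under scaling of the new bubble, so we get a morphism
$$\gl_{k,m}:\Rel{\beta'}{n'}\times F_m\times B\CC^*\to\HH_\beta^{[n]}.$$
An \emph{assignment} $A$ consists of a $K$-class of perfect complexes on each $\HH_\beta^{[n]}$ such that
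$$\gl_{k,m}^*A=A+A_{k,m},$$
where $A_{k,m}$ is a class on $C^{(d')}\times F_m\times B\CC^*$ and $A_{0,0}=0$.
\end{enumerate}
The condition in (iii) takes the place of the axioms of \cite{GS15}. It holds for all tautological complexes, including the three examples treated there, and Lemma \ref{taut} gives $A_{k,m}$ explicitly for these.

Fix any set of assignments. Let $\D$ be the free graded commutative $\Q$-algebra on the symbols $\eta$, $\lambda_a$, $\psi$ and $\ch_i(A)$, $i\geq1$. Let $\D_{\beta,n}$ be a copy of $\D$ if $\beta$ is effective or zero and $n\ge0$, and let it be zero otherwise. Define linear forms $Z(S/C)$ and $Z(S)$ on $\bigoplus\D_{\beta,n}$ by
$$Z(S/C)(\alpha)=\int_{[\Rel\beta n]^\vir}\alpha,\qquad Z(S)(\alpha)=\int_{[S_\beta]^\vir\times[S^{[n]}]}\alpha\qquad(\alpha\in\D_{\beta,n}).$$
In the second integral $\psi=0$.

The contribution of $\N$ is an operator on this space. Express each $\ch_i(A_{k,m})$ as a homogeneous polynomial in $\eta,\lambda_a,t$ with coefficients in $H^*(F_m)$. Any choice will do, provided that we choose zero for $k=m=0$. Let $s_{k,m}$ be the substitution
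$$\eta\mapsto\eta+kt,\qquad\lambda_a\mapsto\lambda_a,\qquad\psi\mapsto-t,\qquad\ch_i(A)\mapsto\ch_i(A)+\ch_i(A_{k,m}).$$
Define $Z_{k,m}:\D_{\beta,n}\to\D_{\beta',n'}$ by
\begin{equation}\label{local}
Z_{k,m}(\alpha)=\Bigg\{\prod_{j=1}^k\frac{\exp\big(\theta/(\eta+jt)\big)}{(\eta+jt)^{r(\beta'+jC)}}\int_{\N^{[m]}}s_{k,m}(\alpha)\Bigg\}.
\end{equation}
The braces mean that we expand at $t=\infty$, discard the negative powers of $t$, and put $t=-\psi$. Finally, let
$$Z(\N)=\sum_{k,m\ge0}Z_{k,m}.$$
The term $Z_{0,0}$ is the identity, and $\beta-kC$ is effective for only finitely many $k\geq0$. So $Z(\N)-1$ is locally nilpotent, and $Z(\N)$ is invertible.

\begin{theorem}\label{main1}
For every pair $(S,C)$,
$$Z(S/C)=Z(S)\circ Z(\N)^{-1}.$$
That is, for all $\beta$, $n$ and $\alpha\in\D$,
$$\int_{[\Rel\beta n]^\vir}\alpha=\sum(-1)^i\int_{[S_{\beta-kC}]^\vir\times[S^{[n-m]}]}Z_{k_i,m_i}\cdots Z_{k_1,m_1}(\alpha).$$
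This finite sum runs over $i\ge0$ and over the sequences of $i$ pairs $(k_j,m_j)\ne(0,0)$, with $k=\sum k_j$ and $m=\sum m_j$.
\end{theorem}

Theorem \ref{main1} is proven in Section \ref{sec:proof}. For $\beta=0$ and the Euler class of a rank $2n$ bundle, it specializes to \eqref{gs}. For virtual bundles it shows that the denominator of \eqref{gs} has to be interpreted with some care (Remark \ref{segre}).

Our main application determines the Carlsson--Okounkov series in every curve class and with every boundary condition.

\begin{theorem}\label{main2}
For every line bundle $M$ on $S$ and every $f\in H^*(C^{(\beta\cdot C)})$,
$$\sum_{n\ge0}q^n\int_{[\Rel\beta n]^\vir}c_{2n}(\T(M))\,\ev^*f=\Xi(q)^{-\int_Sc_2(T_S(-\log C)\otimes M)}\int_{[(S/C)_\beta]^\vir}\ev^*f.$$
Suppose that $p_g(S)>0$ or $h^1(\O_S)=0$, and that $v(\beta)\ge0$. Then the last integral vanishes on the ideal generated by the $\lambda_a$, and its value on $\eta^{v(\beta)}$ is
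\begin{equation}\label{closed}
\SW_{S/C}(\beta)=\begin{cases}\Delta(\beta)&\text{if }v(\beta-C)\ge0,\\[2pt]
\Delta(\beta)-\sum_{k\ge2}\rho_k\,\Delta(\beta-kC)&\text{if }v(\beta-C)<0.\end{cases}
\end{equation}
Here $\Delta(\gamma)=\SW(\gamma)-\SW(\gamma-C)$, and $\rho_k$ is the constant term of the expansion at $t=\infty$ of
$$(1+kt)^{v(\beta)}\prod_{j=1}^k(1+jt)^{-r(\beta-kC+jC)}.$$
If $p_g(S)>0$, this reduces to
\begin{equation}\label{twoterm}
\SW_{S/C}(\beta)=\SW(\beta)-\SW(\beta-kC)\prod_{j=1}^k\Big(\frac kj\Big)^{r(\beta-kC+jC)},
\end{equation}
where $k$ is the least positive integer with $v(\beta-kC)\ge0$. The second term is omitted if there is no such $k$.
\end{theorem}

We prove this in Section \ref{sec:co}. For the remaining surfaces, those with $p_g(S)=0<h^1(\O_S)$, the integral over $(S/C)_\beta$ is given by the finite formula of Proposition \ref{curves}, which we have not reduced to a closed form. In Section \ref{sec:univ} we prove a counterpart of \cite[Theorem 3]{GS15} in all curve classes. In Section \ref{sec:ex} we work out the canonical class of a surface in $\P^3$, where $\SW_{S/C}$ is usually not an integer. We do not treat normal crossings divisors, and we do not compare $\SW_{S/C}$ with the gauge theoretic relative invariants of \cite{FS20}.

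The proof of \eqref{gs} in \cite{GS15} first degenerates $S$ to the normal cone of $C$ and then localizes on $\P$. We localize on the total space of the degeneration instead, which keeps rubber integrals out of the formula. This total space was used as a master space in Gromov--Witten theory by Fan and Lee \cite{FL19}, and our analysis of its fixed loci follows the pattern of \cite{GV05}. The idea that relative invariants are determined by absolute ones through a triangular system is due to Maulik and Pandharipande \cite{MP06}, again in Gromov--Witten theory. A wall-crossing formula of a similar shape for Hilbert schemes of points is proven in \cite{N25}.

\section{Proof of Theorem \ref{main1}}\label{sec:proof}
We first set up the stacks and their virtual classes. We then place both Hilbert schemes in the fixed locus of a proper $\CC^*$-stack (Proposition \ref{fixed}) and take a residue.

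We recall the stack $\E$ of expansions from \cite{L01,ACFW13}. The standard family over $\A^l$, with coordinates $u_1,\dots,u_l$, is obtained from $S\times\A^l$ by blowing up, for $i=1,\dots,l$ in turn, the locus $u_i=0$ in the proper transform of $C\times\A^l$. Its central fiber is $S[l]$, and $u_i$ smooths the $i$-th double curve. The stacks $[\A^l/(\CC^*)^l]$ form an \'etale cover of $\E$. The equations $u_1\cdots u_l=0$ define a divisor $\delta\subset\E$. The normal bundle of the boundary is $N\boxtimes\O(-\delta)$, so $\psi=[\delta]$. We denote by $p$ the projection of the universal expansion to any base.

Following \cite{LW15}, an ideal $I$ on $S[l]$ is \emph{normal} to a double curve or boundary $D$ if $I\otimes\O_D\to\O_D$ is injective.

\begin{lemma}\label{split}
The rule $(\Gamma,W)\mapsto I_W(-\Gamma)$ identifies $\coprod\HH_\beta^{[n]}$ with the stack of subschemes of expansions whose ideal is nonzero and normal to the double curves. The ideal is normal to the boundary if and only if the boundary is disjoint from $W$ and not contained in $\Gamma$. Moreover, every line bundle on $S[l]$ extends to the standard family over $\A^l$.
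\end{lemma}
\begin{proof}
Let $I\ne0$ be normal to all double curves, and let $D$ be a double curve or the boundary, with $I$ normal to $D$. Suppose that $I\otimes\O_D=0$. Then $I$ vanishes near $D$, hence on the components through $D$. Continuing along the chain, we get $I=0$, a contradiction. So $I\otimes\O_D$ is a nonzero ideal on a nonsingular curve. By Nakayama's lemma, near each point of $D$ the ideal $I$ is generated by one function, which does not vanish identically on $D$. Conversely, an ideal with this property is normal to $D$.

A flat family of such ideals is therefore invertible near the double curves. On the smooth locus of the fibers, its double dual is invertible and commutes with base change \cite[Lemma 6.13]{K90}. This gives the decomposition $I=I_W(-\Gamma)$ in families, with $\Gamma$ and $W$ flat.

For the last statement, a line bundle of degree zero on the rulings of all bubbles is pulled back from $S$. The pullback of the $i$-th exceptional divisor has degree $-1$ on the ruling of the $i$-th bubble and degree zero on the later ones. So these divisors and $\Pic(S)$ generate $\Pic(S[l])$.
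\end{proof}

By the last statement, $\O(\Gamma)$ deforms to a line bundle of class $\beta$ on $S$. So $\Gamma$ has degree $\beta\cdot C$ on the boundary, $\chi(\O_\Gamma(\Gamma))=v(\beta)$, and the Hilbert polynomial of the subscheme is determined by $(\beta,n)$. It follows that $\Rel\beta n$ is open and closed in one of the proper Deligne--Mumford stacks of \cite[Section 4]{LW15}.

The stack $\HH_\beta^{[n]}$ is the fiber product over $\E$ of $\HH_\beta^{[0]}$ and $\HH_0^{[n]}$. The second factor is smooth over $\E$, of relative dimension $2n$. The first has the usual obstruction theory of a Hilbert scheme of divisors \cite{DKO07},
\begin{equation}\label{obs}
\big(Rp_*\O_\Gamma(\Gamma)\big)^\vee\to L_{\HH_\beta^{[0]}/\E}.
\end{equation}
It is adjoint to the map $\O_\Gamma(-\Gamma)\to p^*L_{\HH_\beta^{[0]}/\E}$ that differentiates the equation of $\Gamma$ along the base, and it is perfect because $\Gamma$ is a family of curves. So $\HH_\beta^{[n]}\to\E$ has a perfect obstruction theory. This defines $[\Rel\beta n]^\vir$ \cite{BF97}, and on the locus $l=0$ it gives $[S_\beta]^\vir\times[S^{[n]}]$.

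Now consider the degeneration $\mathrm{Bl}_{C\times0}(S\times\P^1)\to\P^1$. The standard family over $\A^l$, viewed over $\A^1\subset\P^1$ through $u_1\cdots u_l$, is also the $(l-1)$-th standard expansion of this degeneration. The group acting on the latter is the kernel of the product map $(\CC^*)^l\to\CC^*$ (see \cite{L01,ACFW13}). Hence the stack of expanded degenerations is
$$\E'=\E\times_{[\A^1/\CC^*]}\P^1,$$
where the two maps are given by the divisors $\delta$ and $0$, and its universal family is pulled back from $\E$. Let
$$\MM\subset\HH_\beta^{[n]}\times_\E\E'$$
be the open substack of objects with finite automorphism group. By Lemma \ref{split}, it is open and closed in a Li--Wu Hilbert scheme of the degeneration. So it is a proper Deligne--Mumford stack \cite[Section 4]{LW15}.

Let $\CC^*$ act on $\P^1$ with tangent weight $-t$ at $0$ and $t$ at $\infty$. The map $\P^1\to[\A^1/\CC^*]$ is invariant. Hence $\CC^*$ acts on $\MM$, and there is a morphism
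\begin{equation}\label{inv}
[\MM/\CC^*]\to\HH_\beta^{[n]}.
\end{equation}
By pullback, $\MM$ has an equivariant perfect obstruction theory relative to the smooth stack $\E'$, and so an absolute one. Likewise, every class on $\HH_\beta^{[n]}$ gives an equivariant class on $\MM$.

\begin{prop}\label{fixed}
The fixed locus of $\MM$ is the disjoint union of the following substacks, each with the product virtual class.
\begin{enumerate}[(a)]
\item Over $\infty$, a copy of $S_\beta\times S^{[n]}$, with $e(N^\vir)=t$.
\item Over $0$, the stacks $\Rel{\beta'}{n'}\times F_m$ for $k,m\ge0$, where $\beta'=\beta-kC$ and $n'=n-m$. On these, \eqref{inv} restricts to $\gl_{k,m}$, and
$$e(N^\vir)=(-t-\psi)\,e(N_{F_m/\N^{[m]}})\prod_{j=1}^k(\eta+jt)^{r(\beta'+jC)}\exp\Big(\frac{-\theta}{\eta+jt}\Big),$$
where $\psi,\eta,\theta$ are the classes on $\Rel{\beta'}{n'}$.
\end{enumerate}
\end{prop}
\begin{proof}
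Over $\P^1\setminus0$ the stack $\MM$ is the product of $S_\beta\times S^{[n]}$ with $\P^1\setminus0$. This gives (a).

A point over $0$ is a triple $(S[l],\Gamma,W)$ with $l\ge1$, together with a trivialization of the fiber of $\O(\delta)$. By the formula for the normal bundle of the boundary, the trivialization rigidifies the last bubble, and $\CC^*$ acts by scaling this bubble with weight $t$ on $\N$. Let $(S[l-1],\Gamma',W')$ be obtained by removing the last bubble. The point has finitely many automorphisms exactly when this shorter triple lies in a relative Hilbert scheme. It is fixed exactly when $\Gamma$ and $W$ are invariant on the last bubble.

The smoothings of the last double curve are governed by the tensor product of its two normal bundles, whose first Chern class is
$$(c_1(N)-\psi)+(-c_1(N)-t)=-t-\psi.$$
This weight is nonzero, so the fixed substack lies in the locus where the last double curve persists. A family in this locus consists of three pieces: a family of shorter triples, with boundary divisor $\xi$; a family in $\N^{[m]}$; and a family of divisors on $\P$ meeting $C_\infty$ in $\xi$. Let $k$ be the degree of the latter on the ruling. Its equation on $\N$ is uniquely of the form
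$$\sigma_\xi y^k+\sigma_1y^{k-1}+\dots+\sigma_k=0,$$
where $y$ is the tautological section of $\pi^*N$, $\sigma_\xi$ is the canonical section of $\O(\xi)$, and $\sigma_j$ is a section of $\O(\xi)\otimes N^j$. The action scales $\sigma_j$ with weight $jt$. So the fixed substack is defined by $\sigma_1=\dots=\sigma_k=0$ and by the equations of $F_m\subset\N^{[m]}$. Since $C_0$ pushes forward to $C$ and the fibers of $\pi$ are contracted, $\Gamma'$ has class $\beta-kC$. This identifies the fixed substack, and the restriction of \eqref{inv} to it.

It remains to split the virtual tangent complex into its fixed and moving parts. It has three constituents.

First, the fixed part of the tangent complex of $\E'$ is the tangent complex of $\E$ at the shorter expansion. Its moving part is the line with first Chern class $-t-\psi$ found above.

Second, the deformations of $W$ are the direct sum of those of $W'$, which are fixed, and the tangent space of $\N^{[m]}$. The latter has fixed part $T_{F_m}$ and moving part $N_{F_m/\N^{[m]}}$.

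Third, put $\Gamma''=\pi^*\xi+kC_0$. Restriction to the shorter expansion gives an exact sequence
$$0\to\O_{\Gamma''}(\Gamma''-C_\infty)\to\O_\Gamma(\Gamma)\to\O_{\Gamma'}(\Gamma')\to0.$$
Let $\mathfrak t$ be the character of weight $t$. We have $R\pi_*\O_\P(-C_\infty)=0$ and $R\pi_*\O_\P(kC_0-C_\infty)=\bigoplus_{j=1}^kN^j\mathfrak t^j$. Therefore
$$Rp_*\O_{\Gamma''}(\Gamma''-C_\infty)=\bigoplus_{j=1}^kV_j,\qquad V_j=R\Gamma\big(C,\O(\xi)\otimes N^j\big)\otimes\mathfrak t^j.$$
This complex is moving, and $Rp_*\O_{\Gamma'}(\Gamma')$ is fixed. The equation of $\Gamma$ restricts to that of $\Gamma'$, so the map induced by \eqref{obs} on the fixed part is the map \eqref{obs} of $\Gamma'$. Thus the fixed obstruction theory is that of $\Rel{\beta'}{n'}\times F_m$.

By Grothendieck--Riemann--Roch on $C$,
$$\ch(V_j)=\big(r(\beta'+jC)-\theta\big)\exp(\eta+jt).$$
A class with Chern character $r-\theta$ has total Chern class $\exp(-\theta)$. Its twist by a line of class $x=\eta+jt$ therefore has Euler class $x^r\exp(-\theta/x)$. Multiplying the three contributions, we get the formula for $e(N^\vir)$.
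\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\alpha\in\D_{\beta,n}$, regarded as a class on $\HH_\beta^{[n]}$. After gluing, the boundary is $C_0$. Its normal bundle is $N\mathfrak t$, and the restriction of $\O(\Gamma)$ to it is $\O(\xi)\otimes N^k\mathfrak t^k$. Together with the definition of an assignment, this shows that $\gl_{k,m}^*\alpha=s_{k,m}(\alpha)$.

We apply the virtual localization formula \cite{GP99}, which holds for Deligne--Mumford stacks without global embedding or resolution hypotheses by \cite{AKLPR}. Let $G_{k,m}(t)$ be the expression inside the braces in \eqref{local}. By Proposition \ref{fixed},
$$\int_{[\MM]^\vir}\alpha=\frac1t\,Z(S)(\alpha)-\sum_{k,m}\int_{[\Rel{\beta-kC}{n-m}]^\vir}\frac{G_{k,m}(t)}{t+\psi},$$
where the fractions are expanded at $t=\infty$. The left hand side is a polynomial in $t$ because $\MM$ is proper. The coefficient of $t^{-1}$ in $t^a/(t+\psi)$ is $(-\psi)^a$ for $a\ge0$, and is zero for $a<0$. So taking the coefficient of $t^{-1}$ gives
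\begin{equation}\label{master}
Z(S)(\alpha)=\sum_{k,m}Z(S/C)\big(Z_{k,m}(\alpha)\big).
\end{equation}
This says that $Z(S)=Z(S/C)\circ Z(\N)$. The theorem follows, since $Z(\N)^{-1}=\sum_{i\ge0}(-1)^i(Z(\N)-1)^i$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:co}
We begin by checking that tautological complexes are assignments. We call an assignment $A$ \emph{punctual} if its restriction to $S_\beta\times S^{[n]}$ comes from a class $A_S^{[n]}$ on $S^{[n]}$ that depends only on $n$, and $A_{k,m}$ comes from an equivariant class $A_\N^{[m]}$ on $F_m$ that depends only on $m$.

\begin{lemma}\label{taut}
Let $E$ be a polynomial in $\O(\pm\Gamma)$, $\O_W$ and the derived dual $\O_W^\vee$, with coefficients in $K(S)$. Then $A=Rp_*E$ is an assignment, and
\begin{equation}\label{akm}
\ch(A_{k,m})=\int_C\frac{\ch(E_0)-\ch(E_\infty)}{1-\exp(-\nu)}\,\td(C),\qquad\nu=c_1(N)+t.
\end{equation}
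Here $\ch(E_\infty)$ is obtained by putting $c_1(\O(\Gamma))=\xi_{d'}$ and $\O_W=0$. To get $\ch(E_0)$, we put $c_1(\O(\Gamma))=\xi_{d'}+k\nu$ and take for $\O_W$ the derived restriction to $C_0$ of the universal quotient over $F_m$.

If $E$ does not involve $\Gamma$ and vanishes for $\O_W=0$, then $A$ is punctual.
\end{lemma}
\begin{proof}
The sheaf $\O_W$ is perfect, since $W$ is flat and lies in the smooth locus of $p$. As $p$ is flat and proper, $Rp_*E$ is a class of perfect complexes. Tensoring $E$ with
$$0\to\O_\P(-C_\infty)\to\O_{S[l]}\to\O_{S[l-1]}\to0$$
gives $\gl_{k,m}^*A=A+A_{k,m}$, with $A_{k,m}=R\Gamma(\P,E|_\P(-C_\infty))$. This class comes from $C^{(d')}\times F_m\times B\CC^*$. For $k=m=0$ it vanishes, because $E|_\P$ is then pulled back from $C$. Formula \eqref{akm} is the Riemann--Roch formula on $\P$, localized to $C_0$ and $C_\infty$. Under the last hypothesis, $E$ is supported on $W$ and is independent of $\Gamma$, so $A$ is punctual.
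\end{proof}

For $I=I_W(-\Gamma)$ we have $I^\vee\otimes I=(1-\O_W^\vee)(1-\O_W)$ in $K$-theory. Hence $\T(M)=Rp_*(M-I^\vee\otimes I\otimes M)$ is a punctual assignment.

For the rest of this section we identify $t$ with $-\psi$. Let $\B\subset\D$ be the subalgebra generated by $\eta$, the $\lambda_a$ and $t$. Let $\B'$ be obtained from it by inverting $t$ and all $\eta+jt$ with $j\ge1$. Every $G\in\B'$ is uniquely a sum $G_++G_-$, where $G_+\in\B$ and $G_-$ vanishes at $t=\infty$. We write $[t^0]G=G_+|_{t=0}$. For a curve class $\gamma$, define an operator on $\B'$ by
$$(U_\gamma G)(\eta,t)=\frac{\exp\big(\theta/(\eta+t)\big)}{(\eta+t)^{r(\gamma)}}\,G(\eta+t,t).$$
The exponential is a finite sum, since $\theta$ is nilpotent. Put
$$U_\gamma^k=U_{\gamma-(k-1)C}\cdots U_{\gamma-C}\,U_\gamma,\qquad L_\gamma(f)=\int_{[(S/C)_\gamma]^\vir}f\quad(f\in\B).$$
For $f\in\B\subset\D_{\gamma,0}$, the expression in braces in \eqref{local} is $U_\gamma^kf$. So \eqref{master} for $n=0$ reads
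\begin{equation}\label{rec}
\sum_{k\ge0}L_{\gamma-kC}\big((U_\gamma^kf)_+\big)=\int_{[S_\gamma]^\vir}[t^0]f.
\end{equation}
These equations determine the forms $L_\gamma$, given that $L_\gamma=0$ unless $\gamma$ is effective or zero.

We first separate the points from the curves.

\begin{prop}\label{points}
Let $A$ be a punctual assignment, and put
$$Z=\sum_{n\ge0}q^n\int_{S^{[n]}}c(A_S^{[n]}),\qquad P(t)=\sum_{m\ge0}q^m\int_{\N^{[m]}}c(A_\N^{[m]})\in\Q((t))[[q]].$$
Write $P=P_+P_-$, where $\log P_+$ and $\log P_-$ collect the nonnegative and the negative powers of $t$ in $\log P$. Then for every polynomial $f$ in $\eta$ and the $\lambda_a$,
$$\sum_{n\ge0}q^n\int_{[\Rel\beta n]^\vir}c(A)f=\frac{Z}{P_+(0)}\,L_\beta(f).$$
\end{prop}
\begin{proof}
We work with one power of $q$ and one cohomological degree at a time, so that all sums below are finite. For $f\in\B$ let $\widetilde L_\gamma(f)=\sum_nq^n\int_{[\Rel\gamma n]^\vir}c(A)f$. Since $s_{k,m}(c(A))=c(A)\,c(A_\N^{[m]})$, equation \eqref{master} for $\alpha=c(A)f$ gives
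$$\sum_{k\ge0}\widetilde L_{\gamma-kC}\big((P\,U_\gamma^kf)_+\big)=Z\int_{[S_\gamma]^\vir}[t^0]f.$$
The operators $U_\gamma$ commute with multiplication by functions of $t$. So replacing $f$ by $f/P_+$ turns $P$ into $P_-$ on the left, and $Z$ into $Z/P_+(0)$ on the right. The series $P_-$ contains no positive powers of $t$, so $(P_-G)_+=(P_-G_+)_+$ for all $G\in\B'$. Therefore the forms
$$L'_\gamma(f)=\widetilde L_\gamma\big((P_-f)_+\big)$$
satisfy \eqref{rec} with the right hand side multiplied by $Z/P_+(0)$. By uniqueness, $L'_\gamma=(Z/P_+(0))L_\gamma$. If $f$ does not involve $t$, then $(P_-f)_+=f$, and so $L'_\beta(f)=\widetilde L_\beta(f)$.
\end{proof}

\begin{remark}\label{segre}
Suppose that each $A_\N^{[m]}$ is a vector bundle of rank $2m$. Then $P$ contains no positive powers of $t$, and
$$P_+(0)=[t^0]P=\sum_mq^m\int_{\N^{[m]}}c_{2m}(A_\N^{[m]}).$$
So the case $\beta=0$ of Proposition \ref{points} is \eqref{gs}.

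For virtual bundles, $P_+(0)$ and $[t^0]P$ can differ. For example, take the Segre assignment $A=-Rp_*(M\otimes\O_W)$, with $g=1$, $N$ trivial and $M\cdot C=a\neq0$. Computing on the blowup of the diagonal of $\N\times\N$, we find
$$\log P=-\frac at\,q+\frac a{2t}(4+5t+6t^2+\cdots)\,q^2+O(q^3).$$
Hence $[t^0]P-P_+(0)=-3a^2q^3+O(q^4)$. In this case the denominator of \eqref{gs} must be read as $P_+(0)$, and not as the series of equivariant integrals of $c_{2m}$.
\end{remark}

Next we solve \eqref{rec}, with no hypothesis on $S$.

\begin{prop}\label{curves}
For $f\in\B$ put $G_1=U_\beta f$ and $G_{k+1}=U_{\beta-kC}\big((G_k)_-\big)$. Then
$$L_\beta(f)=\int_{[S_\beta]^\vir}[t^0]f-\sum_{k\ge1}\int_{[S_{\beta-kC}]^\vir}[t^0]G_k.$$
\end{prop}
\begin{proof}
For $G\in\B'$ let $\Lambda_\gamma(G)=\sum_{k\geq0}L_{\gamma-kC}((U_\gamma^kG)_+)$. By definition,
\begin{equation}\label{step}
\Lambda_\gamma(G)=L_\gamma(G_+)+\Lambda_{\gamma-C}(U_\gamma G).
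\end{equation}
Applying \eqref{rec} and \eqref{step} to $f$, we get
$$L_\beta(f)=\int_{[S_\beta]^\vir}[t^0]f-\Lambda_{\beta-C}(G_1).$$
Applying \eqref{rec} to $(G_k)_+$ and \eqref{step} to $(G_k)_-$, we get
$$\Lambda_{\beta-kC}(G_k)=\int_{[S_{\beta-kC}]^\vir}[t^0]G_k+\Lambda_{\beta-(k+1)C}(G_{k+1}).$$
Since $\Lambda_{\beta-kC}=0$ for large $k$, the result follows.
\end{proof}

\begin{remark}
If $d=\beta\cdot C<0$, then $(S/C)_\beta$ is empty and $G_1$ is a polynomial. For $f$ independent of $t$, Proposition \ref{curves} becomes
$$\int_{[S_\beta]^\vir}f=\int_{[S_{\beta-C}]^\vir}f\sum_{i=0}^g\eta^{g-1-d-i}\frac{\theta^i}{i!}.$$
This recovers the relation of Ozsv\'ath and Szab\'o \cite{OS00}, proven for Hilbert schemes of curves in \cite{DO09}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
In the first formula we may assume that $f\in H^{2v(\beta)}$, since in other degrees both sides vanish. Then $c_{2n}(\T(M))$ can be replaced by $c(\T(M))$, and Proposition \ref{points} applies. By Remark \ref{segre} and by \eqref{co} for $S$ and for $\N$, we have $Z/P_+(0)=\Xi(q)^{-b}$, where
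\begin{align*}
b&=\int_Sc_2(T_S\otimes M)-\int_\N c_2(T_\N\otimes\pi^*(M|_C))\\
&=\int_Sc_2(T_S\otimes M)-(2-2g+M\cdot C)=\int_Sc_2(T_S(-\log C)\otimes M).
\end{align*}

Now suppose that $p_g(S)>0$ or $h^1(\O_S)=0$. On $S_\gamma$ the classes $\lambda_a$ are pulled back from $\Pic^\gamma(S)$. So every multiple of a $\lambda_a$ in $\B$ integrates to zero on $[S_\gamma]^\vir$. This is clear if $h^1(\O_S)=0$ or $v(\gamma)=0$, and otherwise it follows from the theorem of D\"urr, Kabanov and Okonek. By Proposition \ref{curves}, each $L_\gamma$ then vanishes on the ideal generated by the $\lambda_a$. We may therefore put $\lambda_a=\theta=0$.

Let $f\in\Q[\eta,t]$ be homogeneous of degree $v(\gamma)$. We claim that
\begin{equation}\label{claim}
L_\gamma(f)=f(1,0)\,\Delta(\gamma)\qquad\text{if $\eta^{-r(\gamma)}f$ is a polynomial.}
\end{equation}
Indeed, in this case $G_1=U_\gamma f$ is a homogeneous polynomial of degree $v(\gamma-C)$ with $G_1(1,0)=f(1,0)$, and $G_k=0$ for $k\ge2$. So \eqref{claim} follows from Proposition \ref{curves}.

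If $v(\beta-C)\ge0$, then \eqref{claim} applies to $\gamma=\beta$ and $f=\eta^{v(\beta)}$. This is the first case of \eqref{closed}.

Suppose that $v(\beta-C)<0$. Then $\Delta(\beta)=\SW(\beta)$, and \eqref{rec} gives
$$\SW_{S/C}(\beta)=\Delta(\beta)-\sum_{k\ge1}L_{\beta-kC}(f_k),\qquad f_k=(U_\beta^k\eta^{v(\beta)})_+.$$
The polynomial $f_k$ is homogeneous of degree $v(\beta-kC)$, and $f_k(1,0)=\rho_k$. If $v(\beta-kC)<0$, in particular if $k=1$, then $f_k=0$ and $\rho_k=0$. If $v(\beta-kC)\ge0$, consider the function $j\mapsto v(\beta-jC)$. It is a polynomial of degree at most two which is nonnegative at $0$ and $k$ and negative at $1$. So it is convex, and strictly increasing for $j\ge k$. Hence
$$r(\beta-kC)=v(\beta-kC)-v(\beta-(k+1)C)<0,$$
and \eqref{claim} gives $L_{\beta-kC}(f_k)=\rho_k\Delta(\beta-kC)$. This is the second case of \eqref{closed}.

Finally, let $p_g(S)>0$, so that $\SW(\gamma)=0$ unless $v(\gamma)=0$, and let $k$ be as in \eqref{twoterm}. If $k=1$, or if there is no such $k$, then \eqref{twoterm} is immediate from \eqref{closed}. If $k\ge2$, then $v(\beta-jC)>0$ for $j>k$ by the convexity just noted. So \eqref{closed} reduces to $\SW(\beta)-\rho_k\SW(\beta-kC)$, and we may assume that $v(\beta-kC)=0$. Then $v(\beta)=\sum_{j=1}^kr(\beta-kC+jC)$, and $\rho_k$ is the value at $t=\infty$ of a rational function of degree zero. This value is the product in \eqref{twoterm}.
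\end{proof}

\section{Universality of the intersection numbers}\label{sec:univ}
For $\beta=0$, certain relative tautological integrals were shown in \cite[Theorem 3]{GS15} to be polynomials in the numerical invariants of $(S,C,M)$. For general $\beta$ the Seiberg--Witten invariants enter, and by \eqref{twoterm} the numerical invariants can appear as exponents. No other information about the pair is needed.

\begin{theorem}\label{universal}
Let $\alpha$ be a polynomial in $\eta$, $\psi$ and classes $\ch_i(Rp_*E)$, where each $E$ is an integral polynomial in $M^{\pm1}$, $\O(\pm\Gamma)$, $\O_W$ and $\O_W^\vee$. If $p_g(S)>0$ or $h^1(\O_S)=0$, then
$$\int_{[\Rel\beta n]^\vir}\alpha=\sum_{k\ge0}a_k\SW(\beta-kC),$$
where $a_k\in\Q$ depends only on $\alpha$, $n$, $k$, $e(S)$ and the intersection numbers among $\beta$, $M$, $K_S$ and $C$.
\end{theorem}
\begin{proof}
We define $Z(\N)$ using the expressions \eqref{akm}. On $S\times S_\gamma$ we have $c_1(\O(\Gamma))=\gamma+\eta$, up to a class in $H^1(S)\otimes H^1(\Pic^\gamma(S))$. By Grothendieck--Riemann--Roch, an element of $\D$ becomes a polynomial in $\eta$ and $H^1(\Pic^\gamma(S))$ with coefficients in the cohomology of the Hilbert scheme of points. As in the proof of Theorem \ref{main2}, the terms involving $H^1(\Pic^\gamma(S))$ integrate to zero.

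Thus $Z(S)$ vanishes on the ideal generated by the $\lambda_a$. Its value on an element of $\D_{\gamma,n'}$ is $\SW(\gamma)$ times a tautological integral over $S^{[n']}$, in which $\O(\Gamma)$ is replaced by a fixed line bundle of class $\gamma$. By the recursion of \cite[Sections 3 and 4]{EGL01}, such an integral is a universal polynomial in $e(S)$ and the intersection numbers among $\gamma$, $M$ and $K_S$.

The operator $Z(\N)$ preserves the ideal generated by the $\lambda_a$. Modulo this ideal, its coefficients are equivariant integrals over the $F_m$ that involve only the integer $\beta\cdot C$ and the triple $(C,N,M|_C)$. They are unchanged under deformations of the triple, because the $F_m$ vary in smooth proper families. The deformation type of the triple is determined by $g$, $C^2$ and $M\cdot C$, and $2g-2=C^2+K_S\cdot C$. The result now follows from Theorem \ref{main1}.
\end{proof}

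\section{Surfaces in $\P^3$}\label{sec:ex}
Let $S\subset\P^3$ be a nonsingular surface of degree $s\ge5$, and let $C$ be a nonsingular plane section. Then $K_S=(s-4)C$, and
$$v(jC)=\frac{sj(j-s+4)}2,\qquad r(jC)=\frac{s(2j-s+3)}2.$$
For $\beta=K_S$, the integer $k$ in \eqref{twoterm} is $s-4$. We have $\SW(0)=1$ and $\SW(K_S)=(-1)^{\chi(\O_S)}$ \cite{DKO07,CK13}. Theorem \ref{main2} therefore gives
$$\deg[(S/C)_{K_S}]^\vir=(-1)^{\chi(\O_S)}-\prod_{j=1}^{s-4}j^{\,s(s-3-2j)/2}.$$
For $s=5,6,7$ the values are $-2$, $-9/8$ and $-1-3^{-7}$. The Carlsson--Okounkov series in the class $K_S$ is this number times the series of \cite[Theorem 2]{GS15}.

As a check, the value for the quintic can be computed directly. Here $(S/C)_{K_S}$ is the blowup of $|K_S|=\P^3$ at the point $[C]$, with exceptional divisor $\delta$. Let $h$ be the hyperplane class. The tangent bundle relative to $\E$ has class $\O(h)+3\O(h-\delta)-\O$. Since $\chi(C,N)=0$, the class of $Rp_*\O_\Gamma(\Gamma)$ is $5\O(h)-5\O$. The obstruction bundle is the difference of these two classes, and its Euler number is
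$$\int\frac{(1+h-\delta)^3}{(1+h)^4}=-h^3-\delta^3=-2.$$

\end{document}
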